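\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.8cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Exact asymptotics for the population of a branching Brownian motion with an inhomogeneous breeding potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider branching Brownian motion with breeding rate $\beta|x|^p$. For $p<2$, the logarithm of the population size $|N(T)|$ is known to leading order. We determine the population size itself, for every $p>0$. There are an explicit function $F$ and a random time shift $\sigma$ such that $|N(\sigma+T)|/F(T)$ converges in law to a standard exponential variable independent of $\sigma$. We also give almost sure expansions for the population and for first passage times, whose second terms change from deterministic to random at $p=2/5$. For $p=2$ this confirms a prediction of Berestycki, Brunet, Harris, Harris and Roberts. For $p>2$, $\sigma$ is the explosion time, and the results describe the approach to explosion.
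\end{abstract}

\section{Introduction and heuristics}

\subsection{The model}

Let $\beta>0$ and $p>0$, and let $A$ be a positive integer-valued random variable with mean $m$. One particle starts from the origin. Particles perform independent standard Brownian motions, and a particle at $x$ splits at rate $\beta|x|^p$ into $1+A$ particles, with a fresh copy of $A$ each time. We write $N(T)$ for the population of this branching Brownian motion (BBM) at time $T$, $X_i(T)$ for the position of particle $i$, and $(\mathcal F_T)$ for the natural filtration. Throughout we assume that
\begin{equation}\label{moment}
\E[A\log^3A]<\infty .
\end{equation}
Let $\tau_x$ be the first time that a particle is at distance $x$ from the origin. The population is finite exactly before $\tau_\infty=\lim_x\tau_x$. This time is finite if $p>2$ and infinite if $p\le2$; see It\^o and McKean \cite{IM}.

Harris and Harris \cite{HH} found the position of the right-most particle to first order for $p<2$, and its logarithm to first order for $p=2$. Our starting point is the following result, which comes from counting the particles near each rescaled path.

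\begin{thm}[Berestycki, Brunet, Harris, Harris, Roberts {\cite[Theorem 7]{BBHHR}}]\label{old}
Let $p<2$ and $\E[A\log A]<\infty$. There is an explicit $\hat K>0$ such that, almost surely,
\[\log|N(T)|=(\hat K+o(1))\,T^{\frac{2+p}{2-p}}.\]
\end{thm}

For $p=2$ and binary branching it is known that $T^{-1}\log\log|N(T)|\to2\sqrt{2\beta}$ \cite{BBHH}. Finer behaviour, involving a constant believed to be random, is predicted in \cite[Section 2.4]{BBHHR}. We know of no sharper results on the population of this model, and of none on its growth just before explosion. In this article we find all the terms of $\log|N(T)|$ down to order one, for all $p>0$.

The closest precise results concern a different model. Roberts and Schweinsberg \cite{RS} and Liu and Schweinsberg \cite{LS} study a sequence of BBMs with drift and a linear net growth rate, started from large, suitably prepared configurations. They show that particle numbers are asymptotically proportional to an Airy-weighted sum over the particles near the front at an earlier time. The same mechanism operates here, and the factor $1/\Ai'(-a)$ below has a counterpart in their work. Starting from one particle, we must in addition locate an accelerating front to within a vanishing fraction of its width, and find the law of the weighted sum.

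Airy corrections to front positions were found in time-inhomogeneous models by Maillard and Zeitouni \cite{MZ} and by Nolen, Roquejoffre and Ryzhik \cite{NRR}. Random shifts and multiplicative martingales go back to Lalley and Sellke \cite{LaS} and Neveu \cite{Nev}. The role of our shift $\sigma$ resembles that of the extinction time in the work of Maillard and Schweinsberg \cite{MS} on BBM with absorption. We also borrow the idea of comparing a Fisher--KPP (FKPP) equation with a linear Dirichlet problem in a moving frame from Hamel \emph{et al.}\ \cite{HNRR}.

\subsection{Heuristics}

Nothing in this subsection is used in the proofs. Near $x$, the mean growth rate is $V(x)=m\beta|x|^p$ and the front has speed about $v(x)=\sqrt{2V(x)}$. As shown in \cite{BBHHR}, the ancestor of a typical particle follows the front up to some position $\ell$. It then leaves the front tangentially and comes to rest at $2^{1/p}\ell$. So we need to understand the front as it passes $\ell$.

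A lineage at distance $z$ behind the front loses growth at rate $2V'z$. Half of this loss comes from the potential and half from the acceleration of the front. Useful lineages therefore occupy a layer of width $(4V')^{-1/3}$, with an Airy profile. The cost of this confinement delays the front by a multiple of $\int^\ell x^{-(4+5p)/6}\dd x$, which stays bounded exactly when $p>2/5$.

Early randomness adds a further delay $\sigma$. By the branching property we expect $\P(\sigma>s\mid\mathcal F_t)=e^{-Z_t(s)}$, where $Z_t(s)$ is a sum over the particles, dominated by the Airy layer. A continuous distribution function evaluated at its own variable is uniform, so $Z_t(\sigma)$ should be standard exponential. The later population is produced by the same layer with the same weights. It should therefore be a deterministic multiple of $Z_t(\sigma)$.

\section{Main results}

\subsection{The normalising functions}

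Put $b=\sqrt{2m\beta}$ and
\[v(x)=b|x|^{p/2},\qquad V(x)=\tfrac12v(x)^2,\qquad n(x)=|x|\,v(x).\]
Let $-a=-2.338\ldots$ be the largest zero of the Airy function $\Ai$, and set
\[\Theta=\int_1^{2^{1/p}}\frac{\mathrm dx}{\sqrt{2-x^p}},\qquad D=1+\Big(1-\frac p2\Big)\Theta,\qquad J=\frac{2D}{2+p}.\]
We shall see that $D>0$. For $z\in[0,1]$ let $f(z)=\frac1m\big(1-z-\E[(1-z)^{1+A}]\big)$. The critical travelling wave \cite{KPP} is the strictly decreasing solution, unique up to translation, of
\[\omega''+2\omega'+f(\omega)=0,\qquad\omega(-\infty)=1,\quad\omega(+\infty)=0 .\]
By Lemma \ref{wave} below, exactly one translate satisfies, for some $c_\omega>0$,
\begin{equation}\label{cw}
\omega(y)=c_\omega\,(y+o(1))\,e^{-y}\qquad(y\to\infty).
\end{equation}
We fix that translate. Define
\[\alpha(z)=\begin{cases}\dfrac{3a(2p)^{2/3}}{2-5p}\,z^{1/3},&p\ne\frac25,\\[2ex]\frac{5a}{12}\big(\frac45\big)^{2/3}z^{1/3}\log z,&p=\frac25,\end{cases}
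\qquad
\Lambda(T)=\begin{cases}b\Big(\dfrac{(2-p)bT}{2D}\Big)^{\frac{2+p}{2-p}},&p\neq2,\\[2ex]b\,e^{2bT-\pi/2},&p=2.\end{cases}\]
Let $t_\infty=\infty$ if $p\le2$, and $t_\infty=0$ if $p>2$. We always let $T\uparrow t_\infty$, so that $\Lambda(T)\to\infty$. The normalisation for the population is
\begin{equation}\label{F}
F(T)=\frac{(2p)^{1/3}(2/e)^{1/(2p)}}{c_\omega\Ai'(-a)\sqrt D}\;\Lambda(T)^{-1/3}\exp\big(J\Lambda(T)-\alpha(\Lambda(T))\big).
\end{equation}
The centring for passage times is
\[H(x)=H_0(x)+\frac{\alpha(n(x))+\frac1{2p}}{v(x)^2},\qquad H_0(x)=\begin{cases}\frac{2}{(2-p)b}\,x^{1-p/2},&p\ne2,\\ \frac1b\log x,&p=2.\end{cases}\]

\subsection{The limit law}

\begin{thm}\label{law}
For every $p>0$ there is a real random variable $\sigma$, with a continuous density on $(-t_\infty,\infty)$, such that as $T\uparrow t_\infty$,
\[\Big(\sigma,\ \frac{|N(\sigma+T)|}{F(T)}\Big)\longrightarrow(\sigma,\mathcal E)\quad\text{in law},\]
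where $\mathcal E$ is exponential with mean one and independent of $\sigma$. If $p\le2$, the same holds with $|N(T)|/F(T-\sigma)$ as the second coordinate.
\end{thm}

\subsection{Almost sure growth}

The next theorem identifies $\sigma$ and bounds the fluctuations at all times.

\begin{thm}\label{as}
For every $p>0$, with the same $\sigma$, almost surely
\begin{align*}
\tau_x&=\sigma+H(x)+O(x^{-p}\log x)&&(x\to\infty),\\
\log|N(\sigma+T)|&=J\Lambda(T)-\alpha(\Lambda(T))+O(\log\Lambda(T))&&(T\uparrow t_\infty).
\end{align*}
In particular, $\sigma$ is the explosion time if $p>2$.
\end{thm}

For $p<2$ this reads
\[\log|N(T)|=\hat K\,(T-\sigma)^{\frac{2+p}{2-p}}-\alpha(\Lambda(T-\sigma))+O(\log T).\]
The first correction to Theorem \ref{old} is thus deterministic and of order $T^{\frac{2+p}{3(2-p)}}$ for $p<2/5$. It is of order $T^{1/2}\log T$ for $p=2/5$. It is random and of order $T^{\frac{2p}{2-p}}$ for $p>2/5$.

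\begin{rmk}
Condition \eqref{moment} is stronger than the moment condition in Theorem \ref{old}. It is exactly the condition under which the constant $c_\omega$ in \eqref{F} exists (see the comment after Lemma \ref{wave}). We do not determine the corrections when it fails.
\end{rmk}

\subsection{Explicit calculations for $p=1$ and $p=2$}

For $p=1$ and $m\beta=1$ we have $\Theta=D=2$, $J=4/3$ and $\Lambda(T)=T^3/16$, so
\[F(T)=\frac{2^{5/3}e^{-1/2}}{c_\omega\Ai'(-a)}\,\frac1T\,\exp\Big(\frac{T^3}{12}+2^{-2/3}aT\Big).\]
For $p=2$ we have $\Theta=\pi/4$, $D=1$ and $J=1/2$. Let $R^*_T$ be the greatest distance from the origin reached by time $T$. Theorem \ref{as} gives, almost surely,
\[e^{-bT}R_T^*\to e^{-b\sigma},\qquad\frac{\log|N(T)|}{(R_T^*)^2}\to\frac{\sqrt{2m\beta}}2\,e^{-\pi/2}.\]
This is the ratio conjectured in \cite[Section 2.4]{BBHHR}, with the extremal particle taken over both directions. The undetermined constant $C$ there equals $e^{-b\sigma-\pi/4}$, and so is indeed random.

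\subsection{Proof strategy}

In Section \ref{S:mart} we use explicit sub- and supersolutions to construct a solution $w$ of the backward FKPP equation whose front follows $H^{-1}$. The associated multiplicative martingales converge to the indicators of the events $\{\sigma>s\}$.

The Laplace transform of $|N(T+s)|$ on $\{\sigma>s\}$ is given by a perturbation of $w$. In Section \ref{S:law} we show that this perturbation has the same effect as a small, explicit translation in time, which proves Theorem \ref{law}. Section \ref{S:as} adds the tail estimates needed for Theorem \ref{as}. Two deterministic lemmas on optimal paths are proved in Section \ref{S:paths}.

The letters $c,C$ denote positive constants that may change from line to line. A time is \emph{late} if it is sufficiently close to $t_\infty$.

\section{A family of multiplicative martingales}\label{S:mart}

\subsection{The setup}

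Write $f(z)=z(1-g(z))$, so that $g(z)=\frac1m\E\sum_{j=1}^A(1-(1-z)^j)$. The function $f$ is concave and $C^1$, with $f'(0)=1$, $f'(1)=-1/m$ and $f(z)\ge z(1-z)/m$. The function $g$ is concave, with $g(0)=0$, $g'\ge1/m$ and $1-f'\le2g$. Since $g(z)$ is comparable to $\E[A\min(1,Az)]$, condition \eqref{moment} is equivalent to the first statement in
\begin{equation}\label{g}
\int_0^\infty y^2g(e^{-y})\dd y<\infty,\qquad g(e^{-y})=o(y^{-3}).
\end{equation}
The second follows from the first by monotonicity.

\begin{lem}\label{wave}
Exactly one translate of $\omega$ satisfies \eqref{cw}. The function $Y=e^y\omega/c_\omega$ satisfies $Y''=g(\omega)Y$ and $0<Y'<Y$. As $y\to\infty$,
\[Y=y+o(1),\qquad Y'=1+o(1/y),\qquad g(\omega)=o(y^{-3}).\]
As $y\to-\infty$, both $1-\omega$ and $\omega'$ decay exponentially.
\end{lem}

\begin{proof}
For any translate, $Z=e^y\omega$ solves $Z''=g(\omega)Z$. It is convex and vanishes at $-\infty$, and $\omega'<0$, so $0<Z'<Z$. The equation $(Z'/Z)'=g(\omega)-(Z'/Z)^2$ gives $Z'/Z\to0$. Hence $\omega\le e^{-y/2}$ eventually, and \eqref{g} holds with $\omega(y)$ in place of $e^{-y}$.

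For $y\ge1$, convexity gives $Z\le CyZ'$, so $(\log Z')'\le Cyg(\omega)$. Thus $Z'$ has a finite limit $c>0$. The difference $c-Z'(y)=\int_y^\infty g(\omega)Z$ is $o(1/y)$ and integrable at infinity. So $Z-cy$ converges, and exactly one translation makes the limit zero. The last assertion holds because $f'(1)<0$.
\end{proof}

Conversely, \eqref{cw} and convexity force $\int^\infty yZ''<\infty$, hence \eqref{g} and \eqref{moment}.

Let $\eps(x)=(2p/n(x))^{1/3}$. Differentiation gives
\[H'=\frac1v\Big(1+\frac a2\eps^2-\frac{\eps^3}{4p}\Big).\]
For late $t$ let $L(t)=H^{-1}(t)$. When no argument is shown, $v,n,\eps$ are evaluated at $L(t)$, while $V$ is evaluated at the current position. Put
\[\mu=\dot L,\qquad\kappa=\eps\mu,\qquad y=\mu(L-|x|),\qquad r=\eps y .\]
Thus $y$ and $r$ measure the distance behind the front, on the scales of the wave and of the Airy layer respectively. Since $1/(Lv)=\eps^3/(2p)$,
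\begin{equation}\label{rel}
\frac{v^2}{\mu^2}=1+a\eps^2-\frac{\eps^3}{2p}+O(\eps^4),\quad
\frac{2\dot\mu}{\mu^3}=\frac{\eps^3}2+O(\eps^5),\quad
\frac{2\dot\eps}{\mu^2\eps}=-\frac{2+p}{6p}\eps^3+O(\eps^5).
\end{equation}
In particular $\mu\le v$, and $y\le C\eps^{-3}$ everywhere. For $x=L-y/\mu\in[-2L,2L]$ we also have
\begin{equation}\label{taylor}
v(x)^2/v^2=1-\tfrac12\eps^3y+O(\eps^5|y|+\eps^6y^2).
\end{equation}

Finally, for $r\ge0$ let $\phi(r)=\Ai(r-a)/\Ai'(-a)$ and $\Phi(r)=\phi(r)/r$. We use the following standard facts \cite[Chapter 9]{DLMF}:
\[\phi''=(r-a)\phi,\qquad\int_0^\infty\phi^2=1,\qquad\int_\R e^{qx}\Ai(x)\dd x=e^{q^3/3}\quad(q>0).\]
Also $0<\Phi\le1$ and $\Phi=1+O(r^2)$, and $\Phi$ and its derivatives decay faster than any exponential.

\subsection{A solution whose front follows $L$}

By a \emph{solution} we mean a $[0,1]$-valued function, even in $x$, with
\begin{equation}\label{kpp}
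\mathcal Nu:=u_t+\tfrac12u_{xx}+Vf(u)=0.
\end{equation}
The equation is solved backwards in time, so supersolutions satisfy $\mathcal Nu\le0$.

\begin{prop}\label{w}
There is a solution $w$ on $(-\infty,t_\infty)\times\R$ such that, as $t\uparrow t_\infty$:
\begin{enumerate}
\item[(i)] $w\le C\omega(y)$ everywhere, and $w\ge\omega(y)-o(1)$ uniformly on $\{y\le0\}$;
\item[(ii)] $\eps e^yw\to c_\omega\phi(r)$, locally uniformly in $r\in[0,\infty)$.
\end{enumerate}
Moreover $w(t,x)\to1$ as $|x|\to\infty$, locally uniformly in $t<t_\infty$.
\end{prop}

\begin{proof}
Since $\Phi>0$, we can choose $K>0$ such that
\begin{equation}\label{K}
(1-2/\rho)e^{-\rho}+(3-\rho/3)(1+e^{-\rho})\le K\Phi(\rho)-\tfrac14(\rho+1/\rho)\qquad(\rho>0).
\end{equation}
Fix $\delta\in(0,1]$, and let $L^\pm$ be the inverse of $H\pm K\delta/v^2$. In Steps 1 and 2 all quantities refer to $L^\pm$, and $y=\mu(L^\pm-x)$, with no modulus on $x$. Then \eqref{rel} and \eqref{taylor} remain true, with an extra term $\mp K\delta\eps^3$ in $v^2/\mu^2$. Put $k=\frac{p-1}{3p}$ and $\rho=\eps Y(y)$, and define
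\[u^\pm=\omega(y)\Psi^\pm(\rho),\qquad\Psi^\pm(\rho)=\Big(1-\frac k4\eps\rho^2\Big)\Phi(\rho)\pm\delta\eps(1+e^{-\rho}).\]
For late $t$ we have $u^+>0$ and $u^-<1$, and $u^-<0$ when $\rho\ge\log(1/\eps)$. Also $u^+\ge1$ when $y\le-C\log(1/\eps)$.

Write $\Delta=\partial_\rho^2+\frac2\rho\partial_\rho$. Where $u=u^\pm$ lies in $(0,1)$, the wave equation gives the identity
\begin{align}
\frac{2\mathcal Nu}{\mu^2\omega}={}&\eps^2Y'^2\Delta\Psi+g(\omega)\rho\Psi'+\frac{2\dot\eps}{\mu^2\eps}(\rho\Psi'+\eps\partial_\eps\Psi)+\frac{2\dot\mu}{\mu^3}\,y\Big(\frac{\omega'}\omega\Psi+\eps Y'\Psi'\Big)\notag\\
&+\Big(\frac{v(x)^2}{\mu^2}-1\Big)(1-g(u))\Psi+(g(\omega)-g(u))\Psi.\label{id}
\end{align}
We claim that $\pm\mathcal Nu^\pm\le0$ there, for late $t$ and $x\ge-L^\pm-C\mu^{-1}\log(1/\eps)$.

\emph{Step 1: the region $y\ge y_0$.} Let $o_*$ denote any quantity that is uniformly small when $y_0$ is large and $t$ is then late. Here $\rho\ge\eps$, so $\Psi$, $\rho\Psi'$, $\Psi'/\rho$ and $\Delta\Psi$ are bounded. By Lemma \ref{wave}, both $\eps^2(Y'^2-1)$ and $\rho^2g(\omega)$ are $o_*\eps^3/\rho$. Similarly
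\[|v(x)^2/\mu^2-1|\,g(u)\le C\eps^2(1+\rho)g(\omega)=o_*\eps^3(1+1/\rho).\]
Since $\pm(\Psi^\pm-1)\ge-C\rho^2$, monotonicity and concavity of $g$ give $\pm(g(\omega)-g(u))\le C\rho^2g(\omega)$. As $\frac12-\frac{2+p}{6p}=k$, identity \eqref{id} yields
\[\pm\frac{2\mathcal Nu^\pm}{\mu^2\omega}\le\pm\mathcal A\Psi^\pm+o_*\eps^3(1+1/\rho),\qquad\mathcal A=\eps^2\Delta+k\eps^3\rho\,\partial_\rho+U,\]
where $U=\frac{v(x)^2}{\mu^2}-1+\frac{2\dot\mu}{\mu^3}\frac{y\omega'}\omega$. By \eqref{rel} and \eqref{taylor}, and since $y\omega'/\omega=1-y+o_*$,
\[U=\eps^2(a-\rho)+\eps^3\big(\tfrac32k\mp K\delta+o_*\big)+O(\eps^4(1+\rho)^2).\]
Now $(\Delta+a-\rho)\Phi=0$ and $(\Delta+a-\rho)(\rho^2\Phi)=4\rho\Phi'+6\Phi$. So the terms in $k$ of order $\eps^3$ cancel, and
\[\mathcal A\big[(1-\tfrac k4\eps\rho^2)\Phi\big]=\mp K\delta\eps^3\Phi+o_*\eps^3 .\]
Because $v$ increases with $|x|$, we also have $U\le\eps^2(3-\rho/3)$ in our range of $x$. Hence, by \eqref{K},
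\[\mathcal A\big[\eps(1+e^{-\rho})\big]\le\eps^3\big(K\Phi-\tfrac14(\rho+1/\rho)+o_*\big).\]
Altogether $\pm2\mathcal Nu^\pm/(\mu^2\omega)\le\eps^3(\rho+1/\rho)(o_*-\delta/4)$. We fix $y_0$ so large that this is negative.

\emph{Step 2: the region $y\le y_0$.} Here $\Psi^\pm=1\pm2\delta\eps+O(\eps^2)$ and $\Delta\Psi=O(1/Y)$. By Lemma \ref{wave} the first four terms of \eqref{id} are $O(\eps^2)$. For $u^-$ the fifth term is nonnegative. For $u^+$ it is $O(\eps^2)$, since $u^+<1$ forces $y\ge-C\log(1/\eps)$. As $g'\ge1/m$, the last term has sign $\mp$ and size at least $c\delta\eps$. This proves the claim.

Since $f$ is subadditive, it follows that for late $t$ the functions
\[\overline w=\min\{1,u^+(t,x)+u^+(t,-x)\},\qquad\underline w=\max\{0,u^-(t,|x|)\}\]
are respectively a supersolution and a subsolution.

\emph{Step 3: ordering.} Return to the quantities attached to $L$, and mark those attached to $L^\pm$ by superscripts. For $x\ge0$,
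\begin{equation}\label{ypm}
y^\pm=(1+O(\eps^3))y\mp K\delta+o(1),\qquad\eps^\pm=(1+O(\eps^3))\eps .
\end{equation}
We show that $w^0=\omega(y)\Phi(\eps Y(y))$ satisfies $\underline w\le w^0\le\overline w$ for late $t$.
\begin{itemize}
\item If $y\le0$, then $\pm(\omega(y^\pm)-\omega(y))\ge-C\eps^3$ and $\Phi=1+O(\eps^2)$. The term $\pm2\delta\eps$ in $\Psi^\pm$ decides.
\item If $0\le y\le\eps^{-2}$, then $\pm(\omega(y^\pm)/\omega(y)-1)\ge c$. This decides, because $\rho^\pm=\rho+O(\eps)$ and so $\pm(\Psi^\pm(\rho^\pm)-\Phi(\rho))\ge\frac12\delta\eps-C\eps e^{-\rho}\ge-C'\eps\Phi(\rho)$.
\item If $y\ge\eps^{-2}$, then $u^-<0$, $\Phi=o(\eps)$, $\Psi^+\ge\delta\eps/2$ and $\omega(y^+)\ge c\,\omega(y)$.
\end{itemize}

\emph{Step 4: the limit.} Take $t_j\uparrow t_\infty$. Solve \eqref{kpp} for $t\le t_j$ and $|x|\le2L(t_j)$, with terminal values $w^0$ and lateral value $1$. By interior parabolic estimates, a subsequence converges to a solution $w$, which does not depend on $\delta$. For each $\delta$, comparison gives $\underline w\le w\le\overline w$ at late times. Letting $\delta\downarrow0$ and using \eqref{ypm} gives (i) and (ii).

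Finally, let $B$ be a Brownian motion and fix a late $t'$. Since $f\ge0$, we have $w(t,x)\ge\E_{t,x}w(t',B_{t'})$ for $t\le t'$. So $w\ge1/2$ for large $|x|$, locally uniformly in $t\le t'$. Since $f(z)\ge z(1-z)/m$, the Feynman--Kac formula then gives $1-w(t,x)\le\E_{t,x}\exp(-\frac1m\int_t^{t'}Vw)$. This tends to $0$ as $|x|\to\infty$, locally uniformly in $t<t'$.
\end{proof}

By (i) there is a constant $K_0$ such that, at late times,
\begin{equation}\label{K0}
f'(w)\le-\tfrac1{2m}\ \text{ on }\{y\le-K_0\},\qquad Vf'(w)\le\tfrac12\mu^2+2\kappa^2\ \text{ everywhere}.
\end{equation}
Any continuous even terminal function between $w$ and $1$ gives rise to a solution $u\ge w$. To obtain it, take the decreasing limit of solutions on bounded intervals with lateral value $1$.

\subsection{The linearised equation}

The potential $Vf'(w)$ is bounded above on compact time intervals, so we may define
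\[P_{t,t'}\varphi(x)=\E_{t,x}\Big[e^{\int_t^{t'}Vf'(w)}\varphi(B_{t'})\Big],\qquad\av\varphi_t=P_{-s,t}\varphi(0).\]
Integrals of potentials are taken along the Brownian path. The parameter $s$ ranges over a fixed compact interval $I\subset(-t_\infty,\infty)$, and \emph{all estimates are uniform in $s\in I$}.

For solutions $u_1,u_2,u$ and $t<t'$, concavity of $f$ gives
\begin{align}
(u_1-u_2)_+(t)&\le P_{t,t'}(u_1-u_2)_+(t')&&\text{if }u_2\ge w,\label{lip}\\
(w-u)(t)&\ge P_{t,t'}(w-u)(t')&&\text{if }u\le w.\label{rev}
\end{align}
Indeed, $e^{\int Vf'(w)}(u_1-u_2)$ is a bounded submartingale for as long as it is positive, and $e^{\int Vf'(w)}(w-u)$ is a nonnegative supermartingale.

The next lemma lets us ignore everything outside the Airy layer.

\begin{lem}\label{lyap}
The function $w$ is nonincreasing in $t$. There is $c_0>0$ such that, for late $t$,
\[\av h_t\le C\eps v^{-2},\qquad\text{where }h=\min(1,e^{-y})\exp(2c_0r_+^{3/2}).\]
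\end{lem}

\begin{proof}
Let $\chi$ be smooth and positive, equal to $\cos3r$ for $|r|\le\frac13$ and to $\exp(2c_0r^{3/2})$ for $r\ge1$. Put $h_0=2\cosh(\mu x)e^{-\mu L}\chi(r)$ and $\mathcal L=\partial_t+\frac12\partial_x^2+Vf'(w)$. For $x>0$,
\[\frac{\mathcal Lh_0}{h_0}=\dot\mu(x\tanh\mu x-L)+Vf'(w)-\frac{\mu^2}2+\frac{\kappa^2\chi''}{2\chi}+\Big(\frac{\dot\kappa}\kappa r+\kappa\mu(1-\tanh\mu x)\Big)\frac{\chi'}\chi .\]
We have $\dot\mu\sim\kappa^3/4$. So, by \eqref{K0}, on $\{y\ge-K_0-2\}$,
\[\frac{\mathcal Lh_0}{\kappa^2h_0}\le2-\frac r5+\frac{\chi''}{2\chi}+C\big(\eps|r|+\eps^{-1}e^{-2\mu x}\big)\frac{|\chi'|}\chi .\]
The bracket is $o(1)$ for bounded $r$. It is at most $C\sqrt r$ for $r\ge1$, since $r\le C\eps^{-2}$ always and $r\ge c\eps^{-2}$ when $x\le L/2$. If $c_0$ is small, the right side is therefore at most $-1$ outside a fixed interval $r\in[\frac13,r_1]$.

Let $\tilde h$ equal $h_0$ for $y\ge-K_0$, $\min(h_0,e^{K_0+1})$ for $-K_0-2\le y\le-K_0$, and $e^{K_0+1}$ for $y\le-K_0-2$. This function is continuous and comparable to $h$. Where it is constant, \eqref{K0} gives $\mathcal L\tilde h\le-\kappa^2\tilde h$. Its corners, including the one at $x=0$, are concave, so they contribute nonpositive local time terms to It\^o's formula. Hence
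\[\frac{\mathrm d}{\mathrm dt}\av{\tilde h}_t\le\kappa^2\Big(-\av{\tilde h}_t+C\av{e^{-y}\ind_{\{1/3\le r\le r_1\}}}_t\Big).\]
If $\vartheta$ is a power of $L$, then $\dot\vartheta=o(\kappa^2\vartheta)$. By Gronwall's inequality,
\begin{equation}\label{impl}
\av{e^{-y}\ind_{\{1/3\le r\le r_1\}}}_t=O(\vartheta)\quad\Longrightarrow\quad\av h_t=O(\vartheta).
\end{equation}

We use this twice. First, \eqref{rev} with $u=0$ gives $\av w_t\le1$. By Proposition \ref{w}(ii) and \eqref{impl}, $\av h_t=O(\eps)$.

Fix $s'>0$. If $p\le2$, then $y(t+s',x)\ge y(t,x)+s'\mu^2$ for $|x|\le L$. Proposition \ref{w}(i) then gives $w(t+s',\cdot)\le o(\eps^{-1})h$, and so $\av{w(t+s',\cdot)}_t\to0$. If $p>2$, this limit holds as $t\uparrow-s'$, by bounded convergence. In both cases \eqref{lip} gives $w(-s+s',0)\le w(-s,0)$ whenever $-s+s'<t_\infty$. The starting point $0$ played no role, so $w$ is nonincreasing in $t$.

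We may now apply \eqref{rev} to $u=w(\cdot+v^{-2},\cdot)$, with $v$ frozen at time $t$. This gives $\av{w-u}_t\le Cv^{-2}$. The translation increases $y$ by $1+o(1)$ when $r$ is bounded. So $w-u\ge c\eps^{-1}e^{-y}$ for $\frac13\le r\le r_1$, and \eqref{impl} completes the proof.
\end{proof}

\subsection{The martingales and the time shift}

For $\varphi:\R\to[0,1]$ let $\Pi_t(\varphi)=\prod_{i\in N(t)}(1-\varphi(X_i(t)))$ if $t<\tau_\infty$, and $\Pi_t(\varphi)=0$ otherwise. If $u\ge w$ is a solution, then $\Pi_t(u(t-s,\cdot))$ is a martingale. For the process stopped at $\tau_x$, this is McKean's representation. We may then let $x\to\infty$, because $u\to1$ at spatial infinity. In particular
\begin{equation}\label{mck}
1-u(-s,0)=\E\,\Pi_{t+s}(u(t,\cdot)).
\end{equation}
Write $M_t(s)=\Pi_t(w(t-s,\cdot))$ for $0\le t<s+t_\infty$.

\begin{prop}\label{sigma}
There is a random variable $\sigma\in(-t_\infty,\infty)$ with $\P(\sigma>s\mid\mathcal F_t)=M_t(s)$. Its distribution function $G(s)=w(-s,0)$ is $C^1$ on $(-t_\infty,\infty)$.
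\end{prop}

\begin{proof}
Apply \eqref{mck} and \eqref{lip} to the solution with terminal values $2w-w^2$ at time $t$. This gives
\[\E[M_{t+s}(s)-M_{t+s}(s)^2]\le\av w_t\le C\eps^{-1}\av h_t\to0.\]
So the limit $M(s)$ of the martingale lies in $\{0,1\}$, and it has mean $1-G(s)$. If $s<s'$ then $M(s')\le M(s)$ almost surely, because $w$ is monotone and a nonnegative martingale is absorbed at zero.

We have $G(s)\to0$ as $s\downarrow-t_\infty$, by Proposition \ref{w}(i). We have $G(s)\to1$ as $s\to\infty$, because $w(-s,0)\ge\E_{-s,0}w(t',B_{t'})$. Set $\sigma=\sup\{s\in\mathbb Q:M(s)=1\}$. Since $w$ is a classical solution, $G$ is $C^1$. Its continuity implies that $M(s)=\ind_{\{\sigma>s\}}$ almost surely, for each $s$.
\end{proof}

\section{Proof of Theorem \ref{law}}\label{S:law}

From now on $\ell\to\infty$, and
\[t_0=H(\ell),\qquad T=t_0+\Theta\ell/v(\ell).\]
The parameters $v,n,\eps,\kappa$ are evaluated at time $t_0$. The coordinates $y,r$ are still functions of time and position.

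We first express $F$ in terms of $\ell$. The function $T_0(x)=H_0(x)+\Theta x/v(x)$ satisfies $\Lambda(T_0(x))=n(x)$, $T_0'=D/v$ and $Jn'=v^2T_0'$. Also $T-T_0(\ell)=v^{-2}(\alpha(n)+\frac1{2p})$, and $\alpha(n)^2=o(n)$. Taylor's formula gives $J\Lambda(T)=Jn+\alpha(n)+\frac1{2p}+o(1)$ and $\alpha(\Lambda(T))=\alpha(n)+o(1)$. Therefore
\begin{equation}\label{Fl}
F(T)\sim\frac{\eps\,(2^{1/p}/D)^{1/2}}{c_\omega\Ai'(-a)}\,e^{Jn},\qquad(\log F)'(T)\sim v^2,\qquad\frac{\mathrm dT}{\mathrm d\ell}\sim\frac Dv .
\end{equation}

\subsection{Perturbations of the Airy layer}

Consider even functions $d:\R\to[0,1]$ attached to late times. We say that $d$ \emph{has profile $\psi$} if
\[\eps e^yd\le Ce^{c_0r^{3/2}}\ \text{ on }\{y\ge0\},\qquad\eps e^yd\to c_\omega\psi(r)\ \text{ locally uniformly in }r\in[0,\infty).\]
By Proposition \ref{w}, for fixed $z$, the function $w(t-zv^{-2},\cdot)$ has profile $e^z\phi$ at time $t$. By Lemma \ref{lyap}, if $d$ and $\tilde d$ have profiles $\psi$ and $\tilde\psi$, then
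\begin{equation}\label{prof}
\limsup v^2\av{|d-\tilde d|}\le C\sup_{r\ge0}|\psi-\tilde\psi|(r)\,e^{-2c_0r^{3/2}},
\end{equation}
where $C$ does not depend on $d$ or $\tilde d$.

We shall use Girsanov's theorem in the following form. Let $Z$ be a Brownian motion, $\mathcal U$ a potential bounded above, and $\varphi\ge0$. Then
\begin{multline}\label{frame}
e^{\mu(t)z}\,\E_{t,L(t)-z}\Big[e^{\int_t^{t_0}\mathcal U}\varphi(B_{t_0})\Big]\\
=\E_{t,z}\Big[\exp\Big(\int_t^{t_0}\big(\mathcal U(\cdot,L-Z)-\tfrac12\mu^2-\dot\mu Z\big)\Big)e^{\mu(t_0)Z_{t_0}}\varphi(\ell-Z_{t_0})\Big].
\end{multline}
Its scaling limit will be the semigroup
\[\mathsf T_Q\psi(r)=\E_r\Big[e^{\frac12\int_0^Q(a-W_q)\dd q}\,\psi(W_Q);\ \min_{[0,Q]}W>0\Big],\]
where $W$ is a Brownian motion. This is the self-adjoint semigroup on $L^2(0,\infty)$ generated by $\frac12(\partial_r^2+a-r)$ with a Dirichlet condition. Its generator has discrete spectrum, and the top eigenvalue $0$ is simple, with eigenfunction $\phi$. Since $\mathsf T_1$ maps $L^2$ boundedly into $L^\infty$,
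\begin{equation}\label{gap}
\mathsf T_Q\psi\to\Big(\int\psi\phi\Big)\phi\quad\text{uniformly as }Q\to\infty,\qquad\psi\in L^2 .
\end{equation}

\begin{prop}\label{stab}
Let $u\ge w$ be solutions with $(u-w)(t_0)=d_1+d_2$. Suppose that $\av{|d_2|}_{t_0}=o(v^{-2})$, and that $d_1$ has a bounded continuous profile $\psi$ with $\psi(0)=0$. Then
\[u(-s,0)-w(-s,0)=v^{-2}\Big(G'(s)\log\Big(1+\int\psi\phi\Big)+o(1)\Big).\]
\end{prop}

\begin{proof}
By \eqref{lip}, \eqref{prof} and approximation, we may assume that $\psi$ has compact support in $(0,\infty)$ and that $(u-w)(t_0)=c_\omega\eps^{-1}e^{-y}\psi(r)$ exactly. Fix $Q>0$ and let $t_1=t_0-Q\kappa^{-2}$. We claim that $d=u-w$ has profile $\mathsf T_Q\psi$ at time $t_1$.

The function $d$ has a Feynman--Kac representation with potential $V\bar f$, where $f'(u)\le\bar f\le f'(w)$. Splitting according to the sign of $B_{t_0}$ gives $d(t,x)=d^+(t,x)+d^+(t,-x)$. By \eqref{frame} and \eqref{K0},
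\[d^+(t,L(t)-z)\le C_Q\,\eps^{-1}e^{-\mu(t)z}\qquad(z\ge0,\ t_1\le t\le t_0).\]
This gives the bound required of a profile. It also shows that the reflected term is negligible, and that $u\le C_Q\eps^{-1}(1+r)e^{-y}$ on $\{y\ge0\}$.

In \eqref{frame}, put $W_q=\kappa Z_{t_1+q/\kappa^2}$, and let the starting point converge to some $r\ge0$. Almost surely the limiting path has a nonzero minimum. If the minimum is negative, the exponent tends to $-\infty$ by \eqref{K0}. If it is positive, then along the path
\[V(1-\bar f)\le2Vg(u)=O(v^2\eps^3)=o(\kappa^2)\]
by \eqref{g}. In that case \eqref{rel} and \eqref{taylor} show that the exponent tends to $\frac12\int_0^Q(a-W_q)\dd q$. The exponent is always at most $CQ(1+\max|W|)$, so dominated convergence proves the claim.

Let $e^z=1+\int\psi\phi$. At time $t_1$, the solutions $u$ and $w(\cdot-zv^{-2},\cdot)$ have profiles $\phi+\mathsf T_Q\psi$ and $e^z\phi$. Both solutions dominate $w$. By \eqref{lip} and \eqref{prof},
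\[\limsup v^2\,|u(-s,0)-G(s+zv^{-2})|\le C\Big\|\mathsf T_Q\psi-\Big(\int\psi\phi\Big)\phi\Big\|_\infty .\]
Now let $Q\to\infty$ and use \eqref{gap}.
\end{proof}

The profile that we need is a multiple of
\[\varpi(r)=\P_0\big(r+W_q+q^2/4>0\text{ for all }q\ge0\big).\]
The infimum of $W_q+q^2/4$ is attained. By the Cameron--Martin theorem on bounded intervals, it is negative and has no atoms. So $\varpi$ is continuous with $\varpi(0)=0$, and it is positive on $(0,\infty)$.

\begin{lem}\label{airy}
We have $\int_0^\infty\varpi\phi=1/\Ai'(-a)$.
\end{lem}

\begin{proof}
By Girsanov's theorem, the probability that $r+W_q+q^2/4>0$ for all $q\le Q$ equals $\mathsf T_Q\varphi_Q(r)$, where $\varphi_Q(r)=e^{Q(r-a)/2-Q^3/24}$. The kernel of $\mathsf T_Q$ is symmetric and $\mathsf T_Q\phi=\phi$. Hence
\[\int\varpi\phi=\lim_{Q\to\infty}\int\varphi_Q\phi=\lim_{Q\to\infty}\frac{e^{-Q^3/24}}{\Ai'(-a)}\int_{-a}^\infty e^{Qx/2}\Ai(x)\dd x=\frac1{\Ai'(-a)}.\qedhere\]
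\end{proof}

\subsection{Leaving the front}

We rescale by $t=t_0+\theta\ell/v$ and $x=\ell\xi$. Brownian motion then has variance $1/n$ per unit of $\theta$, and $V\dd t=\frac n2|\xi|^p\dd\theta$. Define $\Gamma$ and $\gamma$ by
\[\Gamma'=\Gamma^{p/2},\quad\Gamma(0)=1;\qquad\gamma''=-\tfrac p2\gamma^{p-1},\quad\gamma(0)=\gamma'(0)=1 .\]
For $p<2$ these are the two phases of the optimal path of \cite{BBHHR}. We have $\gamma'^2+\gamma^p=2$, so $\gamma$ increases until it reaches $2^{1/p}$ at time $\Theta$. The path $\Gamma$ reaches $k>0$ at time $\theta_k=\int_1^kx^{-p/2}\dd x$. By \eqref{rel}, locally uniformly on the domain of $\Gamma$,
\begin{equation}\label{LG}
L(t)/\ell=\Gamma(\theta)+O(\eps^2|\theta|).
\end{equation}
The next two lemmas are proved in Section \ref{S:paths}.

\begin{lem}\label{action}
We have $D>0$, and $\Gamma$ is finite on $[0,\Theta]$. There are $\delta_0\in(0,\frac12)$ and a smooth function $S$ on $[0,\Theta]\times\R$, with bounded derivatives, such that
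\[S_\theta+\tfrac12S_\xi^2+\tfrac12\xi^p=0,\qquad S(\Theta,\xi)=0\qquad\text{where }|\xi-\gamma(\theta)|\le\delta_0 .\]
Along $\gamma$ we have $S_\xi=\gamma'$, $S=J-\int_0^\theta(\gamma^p-1)$ and $\int_0^\Theta S_{\xi\xi}\dd\theta=\log(2^{1/p}/D)$.
\end{lem}

\begin{lem}\label{var}
For every $\delta>0$ there is $c_1\in(0,J)$ with the following property, for all small $\eta>0$. If $\xi\in H^1[\theta_\eta,\Theta]$ and $\sup_{[0,\Theta]}\big||\xi|-\gamma\big|\ge\delta$, then
\[\mathcal I(\xi):=\frac12\int_{\theta_\eta}^\Theta\big(|\xi|^p\ind_{\{|\xi|\le\Gamma\}}-\xi'^2\big)\dd\theta\le J-c_1 .\]
\end{lem}

\begin{prop}\label{wkb}
Let $\lambda F(T)\to\nu\in(0,\infty)$, and let $u\ge w$ be the solution with $1-u(T)=e^{-\lambda}(1-w(T))$. Then the hypotheses of Proposition \ref{stab} hold, with $d_2\ge0$ and $\psi=\nu\Ai'(-a)\varpi$. Moreover $\av{1-w(T)}_T\le CF(T)$.
\end{prop}

\begin{proof}
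Let $d=u-w$. Fix a small $\delta<\delta_0/2$ and consider the tube $\{||\xi|-\gamma(\theta)|<\delta,\ 0\le\theta\le\Theta\}$. Define $\underline d$ and $\overline d$ in the tube, with terminal values $d(T)$ and lateral values $0$, by
\[\mathcal N(w+\underline d)=0,\qquad\mathcal L\overline d=0 .\]
Extend both by zero. By comparison and \eqref{lip}, at time $t_0$,
\begin{equation}\label{sand}
\underline d\le\min(d,\overline d),\qquad d\le P_{t_0,T}\,d(T)\le\overline d+d_{\rm out},
\end{equation}
where $d_{\rm out}(x)=\lambda\E_{t_0,x}[e^{\int_{t_0}^TVf'(w)};\,B\text{ does not stay in the tube}]$. We take $d_1=\min(d,\overline d)$, so that $0\le d_2\le d_{\rm out}$.

\emph{Step 1: paths that leave the tube.} Let $t_-$ be the time corresponding to $\theta_\eta$. Since $h\ge e^{-\mu L}$, Lemma \ref{lyap} gives $\av1_{t_-}\le\exp((\eta^{1+p/2}+o(1))n)$. By \eqref{K0} and \eqref{LG},
\[\int_{t_-}^TVf'(w)\dd t\le\frac n2\int_{\theta_\eta}^\Theta|\xi|^p\ind_{\{|\xi|\le\Gamma+e_n\}}\dd\theta\]
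for some deterministic $e_n\to0$. The last integral is bounded, and it is jointly upper semicontinuous in the path and in $e_n$. Failing to stay in the tube is a closed condition. Schilder's theorem and Varadhan's upper bound \cite[Theorem 5.2.3 and Section 4.3]{DZ}, with Lemma \ref{var}, give
\[\sup_x\E_{t_-,x}\Big[e^{\int_{t_-}^TVf'(w)};\,B\text{ does not stay in the tube}\Big]\le e^{(J-c_1+o(1))n}.\]
For the uniformity in $x$, pass to a subsequence along which $x/\ell$ converges in $[-\infty,\infty]$. If the limit is infinite, reaching $\{|\xi|\le\Gamma+1\}$ is superexponentially unlikely, and the expectation is at most $1+o(1)$.

Now $\lambda=e^{-(J+o(1))n}$ by \eqref{Fl}. Taking $\eta$ small, we obtain $\av{d_{\rm out}}_{t_0}\le e^{-cn}$.

\emph{Step 2: a change of measure.} By symmetry we work in the positive half of the tube. Under $\tilde\P$, let the rescaled motion $\xi$ have drift $S_\xi$. By It\^o's formula, Girsanov's theorem and Lemma \ref{action}, the values of $\underline d$ and $\overline d$ at $(\theta,\xi)$ both have the form
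\begin{equation}\label{tilt}
(1-e^{-\lambda})e^{nS(\theta,\xi)}\,\tilde\E_{\theta,\xi}\Big[e^{\frac12\int_\theta^\Theta S_{\xi\xi}-\mathcal K}\big(1-w(T,\ell\xi_\Theta)\big);\ \text{stay in the tube}\Big].
\end{equation}
Here $\mathcal K=\int V(1-\bar f)\dd t\ge0$, with $f'(w+\underline d)\le\bar f\le f'(w)$. In particular, by \eqref{Fl},
\begin{equation}\label{crude}
\underline d\le\overline d\le C\eps^{-1}e^{n(S-J)} .
\end{equation}
At time $t_0$ and for $y\ge0$, Taylor's formula gives
\begin{equation}\label{St}
n(S-J)=-y+O(\eps r+\eps r^2).
\end{equation}
In the tube $\eps\sqrt r\le C\sqrt\delta$. So for small $\delta$ we have $\eps e^y\overline d\le Ce^{c_0r^{3/2}}$ on $\{y\ge0\}$, as required of a profile.

\emph{Step 3: the profile.} Start at time $t_0$ from points whose coordinate $r$ converges in $[0,\infty)$. Put $q=\kappa^2(t-t_0)$, so that $\theta\sim\eps q/(2p)$, and note that $\kappa\ell\sim2p\eps^{-2}$. We realise all the diffusions with a single Brownian motion $W$ started at $0$, through $\kappa\ell\dd\xi=\kappa\ell S_\xi\dd\theta-\mathrm dW_q$. Let $W_q^*=\max_{[0,q]}|W|$. Gronwall's inequality gives
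\[\kappa\ell(\gamma(\theta)-\xi_\theta)=r+W_q+O(\theta(r+W_q^*)).\]
Hence $\xi\to\gamma$ uniformly, almost surely. So the path eventually stays in the tube, $w(T,\ell\xi_\Theta)\to0$, and $e^{\frac12\int S_{\xi\xi}}\to(2^{1/p}/D)^{1/2}$.

To find the limit of $\mathcal K$, set
\[R_q=\kappa(L(t)-\ell\xi_\theta),\qquad\tilde R_q=\kappa\ell\,(J-S(\theta,\xi_\theta)).\]
Both $\Gamma-\gamma$ and $\int_0^\theta(\gamma^p-1)$ are $\frac p2\theta^2+O(\theta^3)$, and both are at least $c\theta^2$ on $[0,\Theta]$. With \eqref{LG}, this shows that $R_q$ and $\tilde R_q$ converge locally uniformly to $r+W_q+q^2/4$. It also shows that they are at least $cq^2-C(1+r+W_q^*)$ throughout.

If the limiting path has negative infimum, then $\mathcal K\to\infty$ by \eqref{K0}. If the infimum is positive, then eventually $\min(R_q,\tilde R_q)\ge c'(1+q^2)$ throughout, for a random $c'>0$. Proposition \ref{w}(i) and \eqref{crude} then give $w+\underline d\le\exp(-c'(1+q^2)/(2\eps))$ along the path. By \eqref{g},
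\[\mathcal K\le C\eps^{-2}\int g(w+\underline d)\dd q\le C'\eps\int_0^\infty(1+q^2)^{-3}\dd q\to0 .\]
By bounded convergence, the expectation in \eqref{tilt} tends to $(2^{1/p}/D)^{1/2}\varpi(r)$, for both $\underline d$ and $\overline d$. By \eqref{Fl} and \eqref{St}, $d_1$ has profile $\nu\Ai'(-a)\varpi$.

\emph{Step 4: the last assertion.} While $L/\ell$ is within $\delta_0$ of $\gamma$,
\[\frac{\mathrm d}{\mathrm d\theta}S(\theta,L/\ell)\le\frac12\Big[\Big(\frac{\mathrm d}{\mathrm d\theta}\frac L\ell\Big)^2-\Big(\frac L\ell\Big)^p\Big]\le0,\]
because $\dot L\le v(L)$. Once $L/\ell$ has left this region it does not return to the tube, since $\Gamma-\gamma$ increases. So \eqref{crude} gives $\overline d\le C/\eps$ on $\{-K_0\le y\le0\}$, at all times in $[t_0,T]$. The bound extends to $\{y\le-K_0\}$ by the maximum principle, as the potential is negative there.

Together with Step 2, this gives $\overline d(t_0)\le Ch/\eps$. By \eqref{sand}, Step 1 and Lemma \ref{lyap}, $(1-e^{-\lambda})\av{1-w(T)}_T\le Cv^{-2}$.
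\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{law}]
Combine \eqref{mck}, Lemma \ref{airy} and Propositions \ref{sigma}, \ref{stab} and \ref{wkb}. If $\lambda F(T)\to\nu$, then uniformly in $s\in I$,
\[\E\big[1-e^{-\lambda|N(T+s)|};\,\sigma>s\big]=u(-s,0)-w(-s,0)=v^{-2}\big(G'(s)\log(1+\nu)+o(1)\big).\]
Fix $\eta\ne0$ and take $\lambda=\nu/F(T)$. Apply this formula to $(s,T)$ and to $(s+\eta v^{-2},T-\eta v^{-2})$. By \eqref{Fl}, $\nu$ becomes $\nu e^{-\eta}$ in the second case. Let $E_s$ be the event that $\sigma$ lies between $s$ and $s+\eta v^{-2}$. Subtracting, we obtain
\begin{equation}\label{local}
\E\big[1-e^{-\nu|N(T+s)|/F(T)};\,E_s\big]=m_\eta\P(E_s)+o(v^{-2}),\qquad m_\eta=\frac1\eta\log\frac{1+\nu}{1+\nu e^{-\eta}} .
\end{equation}
The population is nondecreasing in time. On $E_s$, therefore, $|N(T+s)|$ is a lower bound for $|N(T+\sigma)|$ if $\eta>0$, and an upper bound if $\eta<0$. Sum \eqref{local} over $O(v^2)$ consecutive intervals covering $I$, and then let $\eta\to0$ from each side. Since $m_\eta\to\nu/(1+\nu)$,
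\[\E\big[1-e^{-\nu|N(T+\sigma)|/F(T)};\,\sigma\in I\big]\to\frac\nu{1+\nu}\,\P(\sigma\in I).\]
This holds for all $\nu$ and $I$, which proves the first assertion.

For $p\le2$, use \eqref{local} with $\eta>0$ and with $T-s$ in place of $T$, so that $v$ now depends on $s$. Cover $I$ by consecutive intervals $(s,s+\eta v^{-2}]$. Each error is uniformly negligible compared with the length of its interval. On $E_s$ we have $e^{-\eta-o(1)}\le F(T-\sigma)/F(T-s)\le1$. Summing and letting $\eta\downarrow0$ gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{as}}\label{S:as}

The main task is to show that the population and the front are never far behind. We first find particles in the Airy layer. We then show that each has a polynomially small chance of doing what is needed, and finally we amplify that chance by branching.

In this section
\[t_1=t_0-\kappa^{-2}(\log n)^{1/3},\qquad R=K_1(\log n)^{2/3},\]
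where $K_1$ is a constant with $c_0K_1^{3/2}\ge4$. For $i\in N(t_1+s)$, let $y_i,r_i$ be the coordinates of the point $(t_1,X_i(t_1+s))$. Put
\[\Sigma_s=\sum_{i:\,r_i\le R}\min(1,e^{-y_i}).\]

\begin{lem}\label{weight}
We have $\P(s<\sigma\le s+v^{-2},\ \Sigma_s\le n^{-5})\le Cn^{-4}$.
\end{lem}

\begin{proof}
Let $w_0=w(t_1,\cdot)$ and $w_1=w(t_1-v^{-2},\cdot)$. Choose a continuous even $\tilde w$ between them, equal to $w_0$ for $r\le R-1$ and to $w_1$ for $r\ge R$. With $\Pi=\Pi_{t_1+s}$,
\[\P(s<\sigma\le s+v^{-2}\mid\mathcal F_{t_1+s})=\Pi(w_0)-\Pi(w_1)\le\Pi(w_0)-\Pi(\tilde w)+\sum_{r_i\le R}w_1(X_i).\]
By Proposition \ref{w}(i), the sum is at most $n\Sigma_s$. By \eqref{mck}, \eqref{lip} and Lemma \ref{lyap},
\[\E[\Pi(w_0)-\Pi(\tilde w)]\le\av{w_1\ind_{\{r\ge R-1\}}}_{t_1}\le Ce^{-c_0R^{3/2}}\le Cn^{-4}.\qedhere\]
\end{proof}

We use two notions of success for a particle placed at $x$ at time $t\le t_0$.
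\begin{itemize}
\item[(a)] Some descendant at time $t_0$ has $y\le1$.
\item[(b)] Some descendant at time $T$ is marked, where particles are marked independently with probability $1-e^{-1/F(T)}$.
\end{itemize}
In both cases the probability $u(t,x)$ of success is nondecreasing in $|x|$. To see this, couple the moduli of two processes so that they stay ordered and the outer particle branches whenever the inner one does.

\begin{lem}\label{chance}
In both cases $u(t_1,x)\ge n^{-C_1}\min(1,e^{-y})$ for $r\le R$, where $C_1$ is a constant.
\end{lem}

\begin{proof}
By monotonicity we may assume that $y\ge0$ and $x>0$. We have
\[u(t_0,\cdot)\ge n^{-1}e^{-y}\ind_{\{y_*\le y\le y_*+1\}},\]
with $y_*=0$ in case (a) and $y_*=1/\eps$ in case (b). In case (b) this follows from Proposition \ref{wkb} with $\nu=1$: by McKean's representation, $u(t_0,\cdot)$ dominates the function $d(t_0,\cdot)$ there.

Reduce the success probability at time $t_0$ to this lower bound, and kill particles that leave the strip $-4\le y\le3R/\eps$. The new success probability $\underline u\le u$ solves \eqref{kpp} in the strip. It is given by \eqref{frame}, with killing and with $\mathcal U=V(1-g(\underline u))$. In the strip,
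\[-CR\kappa^2\le V-\tfrac12\mu^2-\dot\mu Z\le2\kappa^2 .\]
The upper bound gives $\underline u\le n^{-1}e^{2(\log n)^{1/3}-y}\le e^{-y-5}$, and so $g(\underline u)\le C(5+y)^{-3}$. The lower bound integrates to $-C\log n$. It remains to find an event of probability at least $n^{-C}$ on which $Z$ stays in the strip, ends in the target, and has $\int v^2(5+y)^{-3}\dd t\le C$.

After scaling, $\mu(t_0)Z$ is a standard Brownian motion run for time $\mathsf t=\eps^{-2}(\log n)^{1/3}$. It ends in $[y_*,y_*+1]$ with probability at least $c\,\mathsf t^{-1/2}\exp(-CR^2/(\log n)^{1/3})\ge n^{-C}$. It is then the sum of a nonnegative affine function and an independent standard bridge $\mathsf b$. We require that
\[1\le\frac{\mathsf b_t}{\sqrt{t(\mathsf t-t)/\mathsf t}}\le2\ \text{ on }[1,\mathsf t-1],\qquad|\mathsf b_t|\le3\ \text{ elsewhere}.\]
The ratio is a stationary Ornstein--Uhlenbeck process in the time $\log(t/(\mathsf t-t))$, which runs over an interval of length at most $2\log\mathsf t$. So the requirement holds with probability at least $\mathsf t^{-C}$. It keeps the path in the strip, and it bounds the integral because $\int_1^\infty t^{-3/2}\dd t<\infty$.
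\end{proof}

\begin{lem}\label{boost}
For every $K$ there is $K'$ such that the following holds for large $\ell$. With probability at least $1-n^{-K}$, a particle started at $x\ge\ell/2$ has at least $n^K$ descendants in $[x,\infty)$ after time $K'v^{-2}\log n$.
\end{lem}

\begin{proof}
Consider first a binary BBM of rate $1$ started at $0$. Its population at time $t/10$ is geometric. Together with first moment bounds, this shows that the following hold with probability at least $1-e^{-ct}$:
\begin{itemize}
\item at time $t/10$ there are at least $e^{t/20}$ particles, all in $[-t/5,t/5]$;
\item no particle leaves $[-2t,2t]$ before time $t$.
\end{itemize}
Almost surely, the number of particles to the right of $t$ at time $t$ is $e^{t/2+o(t)}$; this is contained in the case $p=0$ of \cite[Theorem 5]{BBHHR}. So each particle alive at time $t/10$ has, independently and with probability at least $\frac12$, at least $e^{t/4}$ descendants at time $t$ that have moved at least $t/2$ to the right. Hence $[0,\infty)$ contains at least $e^{t/4}$ particles at time $t$, with probability at least $1-2e^{-ct}$.

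Our process contains a binary BBM of rate $\beta(\ell/4)^p=cv^2$ for as long as the latter stays in $[\ell/4,\infty)$. Rescale, take $t$ to be a large multiple of $\log n$, and note that $v^{-1}\log n=o(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{as}]
Take $K=C_1+6$ in Lemma \ref{boost}, and write $t_*=K'v^{-2}\log n$. We claim that each of the following events has probability $O(n^{-4})$, uniformly in $s\in I$:
\begin{align}
&\{s<\sigma\le s+v^{-2},\ \tau_{\ell-1/\mu}>s+t_0+t_*\},\label{e1}\\
&\{s<\sigma\le s+v^{-2},\ |N(s+T+t_*)|\le F(T)\},\label{e2}\\
&\{\sigma>s,\ \tau_\ell\le s+t_0-t_*\},\label{e3}\\
&\{\sigma>s,\ |N(s+T)|\ge n^4F(T)\}.\label{e4}
\end{align}

For \eqref{e1} and \eqref{e2}, condition on $\mathcal F_{t_1+s}$. By Lemma \ref{weight} we may assume that $\Sigma_s>n^{-5}$. Apply Lemma \ref{boost} to each particle with $r_i\le R$, and then Lemma \ref{chance} to its descendants, with all times translated by $s+t_*$. The particles succeed independently, with probabilities at least
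\[(1-n^{-6})(1-e^{-z_i}),\qquad\text{where } z_i=n^6\min(1,e^{-y_i}),\quad\sum z_i\ge n .\]
If some $z_i\ge\sqrt n$, they all fail with probability at most $2n^{-6}$. Otherwise each success probability is at least $z_i/(4\sqrt n)$, and they all fail with probability at most $e^{-\sqrt n/4}$. Case (a) gives the bound for \eqref{e1}. Case (b) gives it for \eqref{e2}, because a population of size at most $F(T)$ has no mark with probability at least $1/e$.

For \eqref{e3}, note that $w(t_0,x)\ge c$ when $|x|\ge\ell$. Lemma \ref{boost} and McKean's representation give $1-w(t_0-t_*,\ell)\le n^{-6}+(1-c)^{n^6}$. Since $w$ is monotone in time, optional stopping of $M_t(s)$ at $\tau_\ell$ bounds the probability of \eqref{e3} by the same quantity.

For \eqref{e4}, \eqref{mck} and \eqref{lip} give $\E[1-e^{-\lambda|N(T+s)|};\sigma>s]\le\lambda\av{1-w(T)}_T$ for every $\lambda>0$. Let $\lambda\downarrow0$ and use Proposition \ref{wkb}. Then $\E[|N(T+s)|;\sigma>s]\le CF(T)$, and Markov's inequality completes the proof of the claim.

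Now let $\ell$ run through the values $\ell_j$ with $n(\ell_j)=j$, and let $s$ run through $I\cap v^{-2}\mathbb Z$. This grid has $O(v^2)=O(n^2)$ points. By the Borel--Cantelli lemma, almost surely none of the events occurs for large $j$. If $\sigma$ is interior to $I$, choose the grid point with $s<\sigma\le s+v^{-2}$. We obtain
\begin{gather*}
\tau_{\ell-1/\mu}\le\sigma+H(\ell)+t_*,\qquad\tau_\ell\ge\sigma+H(\ell)-t_*-v^{-2},\\
|N(\sigma+T+t_*)|\ge F(T),\qquad|N(\sigma+T-v^{-2})|\le n^4F(T).
\end{gather*}
Consecutive values of $\ell$ differ by $O(1/v)$. Consecutive values of $H(\ell)$ and of $T$ differ by $O(v^{-2})$, and $(\log F)'\sim v^2$. Monotonicity of $\tau_x$ and $|N(t)|$ therefore gives both expansions. As $I$ was arbitrary, the theorem follows.
\end{proof}

\section{Optimal paths: proofs of Lemmas \ref{action} and \ref{var}}\label{S:paths}

\begin{proof}[Proof of Lemma \ref{action}]
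If $p\le2$ then $D\ge1$. If $p>2$ then $\Theta\le\int_1^{2^{1/p}}x^{p-1}(2-x^p)^{-1/2}\dd x=2/p$, so $D\ge2/p$. Since $\Gamma^{1-p/2}=1+(1-p/2)\theta$ for $p\ne2$, the path $\Gamma$ is finite on $[0,\Theta]$.

For $k$ near $1$, the path $\gamma_k(\theta)=k\gamma(\Theta-k^{p/2-1}(\Theta-\theta))$ solves the same differential equation as $\gamma$, with $\gamma_k'(\Theta)=0$. Its derivative in $k$ at $k=1$ is
\[j(\theta)=\gamma(\theta)+(1-p/2)(\Theta-\theta)\gamma'(\theta)\ge\min(1,D)>0 .\]
So these paths foliate a neighbourhood of the graph of $\gamma$. On that neighbourhood define
\[S(\theta,\gamma_k(\theta))=\frac12\int_\theta^\Theta(\gamma_k^p-\gamma_k'^2),\]
and extend $S$ with a smooth cutoff.

Differentiating in $k$ and integrating by parts gives $S_\xi=\gamma_k'$. Differentiating in $\theta$ then gives the equation for $S$. Along $\gamma$ we get $S_{\xi\xi}=j'/j$, and $j(\Theta)/j(0)=2^{1/p}/D$.

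Finally $\frac12(\gamma^p-\gamma'^2)=\gamma^p-1$. Integration by parts gives $\int_0^\Theta\gamma'^2=-1+\frac p2\int_0^\Theta\gamma^p$. With $\gamma'^2+\gamma^p=2$, this yields $\int_0^\Theta\gamma^p=\Theta+J$. Hence $S(0,1)=J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{var}]
Let $\zeta=\min(|\xi|,\Gamma)$. Since $\Gamma'^2=\Gamma^p$,
\[\mathcal I(\xi)=\frac12\int(\zeta^p-\zeta'^2)-\frac12\int\xi'^2\ind_{\{|\xi|>\Gamma\}} .\]
Write $\max\zeta=2^{1/p}k$, and let $P_k(x)=\min(x^p,2k^p-x^p)^{1/2}$ for $0\le x\le2^{1/p}k$. Then
\[\tfrac12(\zeta^p-\zeta'^2)=\min(\zeta,k)^p-P_k(\zeta)|\zeta'|-\tfrac12\big(|\zeta'|-P_k(\zeta)\big)^2 .\]
Because $\zeta\le\Gamma$, and in particular $\zeta(\theta_\eta)\le\eta$,
\[\int\min(\zeta,k)^p\le\int_0^kx^{p/2}\dd x+k^p(\Theta-\theta_k),\qquad\int P_k(\zeta)|\zeta'|\ge\int_0^{2^{1/p}k}P_k-\eta^{1+p/2}.\]
Also $\int_1^{2^{1/p}}P_1=\int_0^\Theta\gamma'^2=\Theta-J$. Therefore
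\begin{equation}\label{cal}
\mathcal I(\xi)\le\mathcal J(k)+\eta^{1+p/2}-\frac12\int\big(|\zeta'|-P_k(\zeta)\big)^2-\frac12\int\xi'^2\ind_{\{|\xi|>\Gamma\}},
\end{equation}
where $\mathcal J(k)=k^p(\Theta-\theta_k)-k^{1+p/2}(\Theta-J)$ and $\mathcal J(0)=0$. Using $k^{1-p/2}=1+(1-p/2)\theta_k$, we find that $\mathcal J'(k)=-pDk^{p-1}\theta_k$. So $\mathcal J$ has a unique maximum, $\mathcal J(1)=J$.

Suppose that the lemma fails. Then there are $\eta_j\to0$ and paths $\xi_j$ as in the statement with $\liminf\mathcal I(\xi_j)\ge J$. By \eqref{cal}, $k_j\to1$ and both integrals in \eqref{cal} tend to zero. In particular $\xi_j'$ and $\zeta_j'$ are bounded in $L^2[0,\Theta]$.

Along a subsequence, $\zeta_j$ converges uniformly on $[0,\Theta]$ to some $\zeta$ with $\zeta(0)\le1$ and $|\zeta'|\le P_1(\zeta)$. Since $\zeta_j\le1$ at negative times, $\max_{[0,\Theta]}\zeta=2^{1/p}$. A path with speed at most $P_1$ needs time at least $\Theta$ to go from $1$ to $2^{1/p}$, with equality only for $\gamma$. Hence $\zeta=\gamma$.

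As $\gamma<\Gamma$ on $(0,\Theta]$, it follows that $|\xi_j|\to\gamma$ pointwise there. By equicontinuity the convergence is uniform on $[0,\Theta]$, which is a contradiction.
\end{proof}

\end{document}
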